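\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ln}{{\mathcal L}^N}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A direct proof of the symmetry of minimizers]{A direct proof of the symmetry of minimizers\\ in constrained quasi-linear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Squassina's theorem on the radial symmetry of nonnegative
minimizers of constrained quasi-linear problems. At each level of the minimizer the
integrand is compared with one of its tangent lines. No polarization, Euler-Lagrange
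equation or compactness argument is needed, and the Brothers-Ziemer theorem is not invoked.
\end{abstract}
\maketitle

\section{Introduction and main result}

Fix $1<p<N$, and let $\Omega$ stand for the whole space $\R^N$ or for a ball $B_R(0)$.
For $v\in W^{1,p}_0(\Omega)$, always extended by zero outside $\Omega$, put
$$
J(v)=\int_\Omega j(v,|Dv|),\qquad {\mathcal E}(v)=J(v)-\int_\Omega F(|x|,v).
$$
We are concerned with the solutions of the problem
\begin{equation}\label{minpb}
m=\inf_{v\in{\mathcal C}}{\mathcal E}(v),\qquad
{\mathcal C}=\Big\{v\in W^{1,p}_0(\Omega):\ \int_\Omega G(v)=1\Big\},
\end{equation}
where $m$ is supposed to be finite.

The symmetry of constrained minimizers has been studied by reflection methods, notably by
{\sc Lopes}~\cite{lopes} and {\sc Mari\c s}~\cite{maris}, and by rearrangements.
For problem~\eqref{minpb}, {\sc Squassina}~\cite{sq} proved that a nonnegative minimizer $u$
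is a translate of its Schwarz symmetrization $u^*$, provided that the critical points of $u^*$
at intermediate levels form a null set. He approximates $u^*$ by iterated polarizations of $u$,
derives Euler-Lagrange equations for them through the nonsmooth calculus of {\sc Campa} and
{\sc Degiovanni}~\cite{campad}, and gets the convergence of their gradients from a theorem of
{\sc Dal Maso} and {\sc Murat}~\cite{masmur}. This gives $\|Du\|_{L^p}=\|Du^*\|_{L^p}$, and the
theorem of {\sc Brothers} and {\sc Ziemer}~\cite{bzim} (see also~\cite{FV,FV1}) ends the proof.

The shortest proofs known to us are those of {\sc Hajaiej}~\cite{haj} (see also~\cite{HSq}) and of
{\sc Hajaiej} and {\sc Kr\"omer}~\cite{HK}, both written for $\Omega=\R^N$. They replace the
Euler-Lagrange equations by a theorem which turns weak convergence into strong convergence,
quoted from {\sc Visintin}~\cite{visi} in~\cite{haj} and proved by means of Young measures
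in~\cite{HK}. They still need the convergence of iterated polarizations, a lower semicontinuity
theorem and the Brothers-Ziemer theorem.

The proof given here uses none of these results. Write $|Du^*|=\varphi(u^*)$ and, at each level $s$,
replace $j(s,\cdot)$ by its tangent line at the point $\varphi(s)$. For $j(s,t)=t^2$ this is just
$$
|Du|^2=2\varphi(u)|Du|-\varphi(u)^2+\big(|Du|-\varphi(u)\big)^2 .
$$
The integral of the first term on the right is a weighted integral of perimeters, so it does not
increase under symmetrization. The integral of the second is unchanged. The third is nonnegative,
and it vanishes for $u^*$. Nothing in this reasoning is affected if $j$ depends on $s$. For a minimizer
it shows at once that almost all superlevel sets are balls and that $|Du|=\varphi(u)$, and a few
more lines show that the balls are concentric.

\vskip4pt\noindent
We work under the following hypotheses, where $p^*=Np/(N-p)$ and $C>0$ is a constant.

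\subsubsection*{Assumptions on $j$}
The function $j:\R\times[0,\infty)\to\R$ and its derivative $j_t$ in the second variable are
continuous and, for each $s$,
\begin{equation}\label{j}
j(s,0)=0,\qquad\text{$t\mapsto j(s,t)$ is increasing and strictly convex}.
\end{equation}

\subsubsection*{Assumptions on $F$}
We have $F(|x|,s)=\int_0^s f(|x|,\sigma)\,d\sigma$, where $f$ is a Carath\'eodory function and,
for some radial $a\in L^{p^*/(p^*-1)}(\Omega)$ and all $x,y\in\Omega$,
\begin{align}
\label{f1}
|f(|x|,s)|&\leq a(|x|)+C|s|^{p^*-1} &&\text{if $s\in\R$},\\
\label{f2}
f(|x|,s)&\geq f(|y|,s) &&\text{if $s\geq0$ and $|x|\leq|y|$}.
\end{align}

\subsubsection*{Assumptions on $G$}
We have $G(s)=\int_0^s g(\sigma)\,d\sigma$, where $g$ is continuous and
\begin{equation}\label{g}
|g(s)|\leq C|s|^{p-1}+C|s|^{p^*-1}\qquad\text{if $s\in\R$}.
\end{equation}

\noindent
To a nonnegative $u\in W^{1,p}_0(\Omega)$ we associate
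$$
M=\operatorname{ess\,sup}u\in[0,\infty],\qquad
C^*=\{x\in\Omega:\ Du^*(x)=0,\ 0<u^*(x)<M\}.
$$

\begin{theorem}\label{main}
Let \eqref{j}--\eqref{g} hold. If $u\in{\mathcal C}$ is a nonnegative solution of~\eqref{minpb}
with $\Ln(C^*)=0$, then there is $x_0\in\R^N$ such that $u(x)=u^*(x-x_0)$ for a.e.\ $x\in\R^N$.
\end{theorem}

All our hypotheses are contained in those of~\cite{sq}, so this statement includes
\cite[Theorem 1.1]{sq}. The growth conditions on $j$, $j_s$ and $j_t$, the existence of $j_s$ and
$j_{st}$, and the nondegeneracy of $g$, which are also assumed there, play no role.

Several ideas in the proof are borrowed. The use of the coarea formula together with the
isoperimetric inequality is classical, see {\sc Talenti}~\cite{talenti} and~\cite{bzim}.
Young conjugation, which amounts to the use of supporting lines, was combined level by level with
isoperimetric inequalities by {\sc Bianchi}, {\sc Cianchi} and {\sc Gronchi}~\cite{BCG}, for
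anisotropic integrands that do not depend on $u$. Step IV below is a version of an argument of
{\sc Ferone} and {\sc Volpicelli}~\cite{FV1}, described also by {\sc Burchard} and
{\sc Ferone}~\cite[Section 2]{BF}: the radius of the level set through $x$ is a $1$-Lipschitz
function of $x$, and this fixes the centers. Our contribution is the route through
identity~\eqref{identity}. It treats $j(u,|Du|)$ directly, and it does so without differentiating
the distribution function or restricting $Du$ to level surfaces.

\begin{remark}
Minimality is used in Step I only. Steps II--IV show that a nonnegative $u\in W^{1,p}_0(\Omega)$ with
$\Ln(C^*)=0$ and $J(u)=J(u^*)<\infty$ is a translate of $u^*$. In~\cite{sq} it was asked whether this
can be obtained directly. The statement is known from~\cite{haj,HK}, where it is deduced from
the case $j(s,t)=t^p$ due to Brothers and Ziemer. Here that case is proved along with all the others.
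\end{remark}

\section{Preliminary facts}

We list the textbook results on which the proof rests. In this section $v\in W^{1,p}_0(\Omega)$ is
nonnegative, so that $\Ln(\{v>s\})<\infty$ for every $s>0$.

\subsection{Schwarz symmetrization}
The function $v^*\geq 0$ is defined by requiring that, for each $s>0$, the set $\{v^*>s\}$ be the open
ball centered at the origin with the same measure as $\{v>s\}$. For the following facts
see, for instance, \cite[Chapters 1 and 3]{bae}.

\begin{proposition}\label{symm}
For every Borel function $\theta:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{cav}
\int_{\{v>0\}}\theta(v)=\int_{\{v^*>0\}}\theta(v^*).
\end{equation}
Moreover $v^*\in W^{1,p}_0(\Omega)$. In particular $v^*(x)=V(|x|)$, where $V$ is nonincreasing and
locally absolutely continuous on $(0,\infty)$, $V(0+)=\operatorname{ess\,sup}v$, $V(\infty)=0$, and
$|Dv^*(x)|=-V'(|x|)$ for a.e.\ $x$.
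\end{proposition}

\subsection{Sobolev functions and their level sets}
We write $P(A)$ for the perimeter in $\R^N$ of a measurable set $A$.

\begin{proposition}[Chain rule]\label{chain}
If $\theta:\R\to\R$ is a bounded Borel function and $w(x)=\int_0^{v(x)}\theta(s)\,ds$, then
$w\in W^{1,p}(\R^N)$ and $Dw=\theta(v)Dv$ a.e. In particular, $Dv=0$ a.e.\ on each set $\{v=s\}$.
\end{proposition}

For continuous $\theta$ this is~\cite[Theorem 6.16]{LL}. By dominated convergence the formula is
preserved under bounded pointwise limits of $\theta$, so it holds for all bounded Borel functions.
The last assertion is the case $\theta=\chi_{\{s\}}$.

\begin{proposition}[Coarea formula]\label{coarea}
For every Borel function $\theta:(0,\infty)\to[0,\infty)$,
$$
\int_{\{v>0\}}\theta(v)|Dv|=\int_0^\infty\theta(s)P(\{v>s\})\,ds.
$$
\end{proposition}

For $\theta=\chi_{(\sigma,\infty)}$ with $\sigma>0$, this is~\cite[Theorem 3.40]{AFP} applied to
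$(v-\sigma)^+\in W^{1,1}(\R^N)$. The general case follows, because a measure on $(0,\infty)$ which
is finite on these half-lines is determined by its values on them.

\begin{proposition}[Isoperimetric inequality, {\cite[Theorem 14.1]{maggi}}]\label{iso}
If $A\subset\R^N$ has the same measure as a ball $B$, then $P(A)\geq P(B)$. Equality holds only if
$A$ is a translate of $B$ up to a null set.
\end{proposition}

\section{Proof of Theorem~\ref{main}}

Let $u$ be as in the statement. Since $\int_\Omega G(u)=1$, we have $M>0$. The proof has four steps.

\vskip6pt\noindent
{\bf Step I (comparison with $\boldsymbol{u^*}$).}
We show that
\begin{equation}\label{reverse}
J(u)<\infty\qquad\text{and}\qquad J(u)\leq J(u^*).
\end{equation}
By~\eqref{g} and the Sobolev embedding, $G(u)$ is integrable. Applying~\eqref{cav} to the positive and
negative parts of $G$, we get $u^*\in{\mathcal C}$. For $v=u$ and $v=u^*$, condition~\eqref{f1} gives
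$\int_\Omega\int_0^{v(x)}|f(|x|,s)|\,ds\,dx<\infty$. Hence $F(|x|,v)$ is integrable and, by
Fubini's theorem,
$$
\int_\Omega F(|x|,u^*)-\int_\Omega F(|x|,u)
=\int_0^\infty\Big(\int_{\{u\leq s<u^*\}}f(|x|,s)\,dx-\int_{\{u^*\leq s<u\}}f(|x|,s)\,dx\Big)ds.
$$
The two sets on the right have the same finite measure. The first lies inside the centered ball
$\{u^*>s\}$ and the second lies outside it, so the integrand is nonnegative by~\eqref{f2}.
Now~\eqref{reverse} follows from ${\mathcal E}(u)=m\leq{\mathcal E}(u^*)$ and $m<\infty$.

\vskip6pt\noindent
{\bf Step II (the slope of $\boldsymbol{u^*}$ as a function of the level).}
Write $u^*(x)=U(|x|)$ as in Proposition~\ref{symm}. The hypothesis $\Ln(C^*)=0$ says that $U'<0$
a.e.\ on the interval $I=\{0<U<M\}$. Thus $U$ is a decreasing homeomorphism of $I$ onto $(0,M)$. Its
inverse $r$ satisfies $\{u^*>s\}=B_{r(s)}(0)$. Choose a Borel function $h:I\to(0,\infty)$ equal to $-U'$
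a.e., and define $\varphi=h\circ r:(0,M)\to(0,\infty)$. Then
\begin{equation}\label{slope}
|Du^*|=\varphi(u^*)\qquad\text{a.e.\ on $\{0<u^*<M\}$}.
\end{equation}
Since $U$ is monotone and locally absolutely continuous, we may substitute $s=U(\rho)$ to get
\begin{equation}\label{width}
\int_{s_1}^{s_2}\frac{ds}{\varphi(s)}=\int_{r(s_2)}^{r(s_1)}\frac{-U'(\rho)}{h(\rho)}\,d\rho
=r(s_1)-r(s_2),\qquad 0<s_1<s_2<M.
\end{equation}

\vskip6pt\noindent
{\bf Step III (the tangent line).}
For $0<s<M$, let $t\mapsto c(s)t-b(s)$ be the tangent line to $j(s,\cdot)$ at $\varphi(s)$, that is,
$c(s)=j_t(s,\varphi(s))$ and $b(s)=c(s)\varphi(s)-j(s,\varphi(s))$. Define $\Delta$ by
\begin{equation}\label{tangent}
j(s,t)+b(s)=c(s)t+\Delta(s,t),\qquad t\geq0.
\end{equation}
These are Borel functions. By~\eqref{j} we have $c>0$, $\Delta\geq0$ and $b=\Delta(\cdot,0)\geq0$,
and $\Delta(s,t)=0$ exactly when $t=\varphi(s)$. Put also
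$$
\delta(s)=P(\{u>s\})-P(\{u^*>s\}),
$$
which is nonnegative by Proposition~\ref{iso}. We claim that
\begin{equation}\label{identity}
J(u)=J(u^*)+\int_0^M c(s)\delta(s)\,ds+\int_{\{0<u<M\}}\Delta(u,|Du|).
\end{equation}

The sets $E_k=\{s\in(1/k,M):b(s)\leq k\}$ increase to $(0,M)$. By~\eqref{cav},
$$
\beta_k:=\int_{\{u\in E_k\}}b(u)=\int_{\{u^*\in E_k\}}b(u^*)\leq k\,\Ln(\{u>1/k\})<\infty.
$$
Evaluate~\eqref{tangent} at $(u,|Du|)$ and at $(u^*,|Du^*|)$, integrate, and use
Proposition~\ref{coarea}. Since $\Delta(u^*,|Du^*|)=0$ by~\eqref{slope}, we obtain
\begin{align*}
\int_{\{u\in E_k\}}j(u,|Du|)+\beta_k
&=\int_{E_k}c(s)P(\{u>s\})\,ds+\int_{\{u\in E_k\}}\Delta(u,|Du|),\\
\int_{\{u^*\in E_k\}}j(u^*,|Du^*|)+\beta_k
&=\int_{E_k}c(s)P(\{u^*>s\})\,ds.
\end{align*}
Insert the second line into the first and cancel $\beta_k$:
$$
\int_{\{u\in E_k\}}j(u,|Du|)=\int_{\{u^*\in E_k\}}j(u^*,|Du^*|)
+\int_{E_k}c(s)\delta(s)\,ds+\int_{\{u\in E_k\}}\Delta(u,|Du|).
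$$
All the integrands are nonnegative, so we may let $k\to\infty$ by monotone convergence. The levels
$0$ and $M$ contribute nothing to $J(u)$ or $J(u^*)$, because the gradients vanish a.e.\ there and
$j(s,0)=0$. This proves~\eqref{identity}.

By~\eqref{reverse}, the last two terms in~\eqref{identity} are zero. Consequently
\begin{equation}\label{eikonal}
|Du|=\varphi(u)\qquad\text{a.e.\ on $\{0<u<M\}$},
\end{equation}
and $\delta=0$ on a set $S$ of full measure in $(0,M)$. By Proposition~\ref{iso}, for each $s\in S$
there is a point $x_s$ such that
\begin{equation}\label{balls}
\{u>s\}=B_{r(s)}(x_s)\qquad\text{up to a null set}.
\end{equation}

\vskip6pt\noindent
{\bf Step IV (the balls are concentric).}
Take $s_1<s_2$ in $S$, and write $x_{s_2}-x_{s_1}=d\,e$ with $d\geq0$ and $|e|=1$.
By~\eqref{balls} the ball $B_{r(s_2)}(x_{s_2})$ is contained in $B_{r(s_1)}(x_{s_1})$, so
$d\leq r(s_1)-r(s_2)$. Let $\theta_k=\min\{k,1/\varphi\}$ on $(s_1,s_2)$ and $\theta_k=0$ elsewhere,
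and set
$$
w_k(x)=\int_0^{u(x)}\theta_k(s)\,ds.
$$
Proposition~\ref{chain} and~\eqref{eikonal} give $|Dw_k|\leq1$ a.e.\ in $\R^N$, so $w_k$ has a
$1$-Lipschitz representative. By~\eqref{balls} and continuity, it equals $\int_{s_1}^{s_2}\theta_k$ on
the closure of the smaller ball, and it vanishes outside the larger open ball. Comparing its values at
the boundary points $y=x_{s_2}+r(s_2)e$ and $z=x_{s_1}+r(s_1)e$, we find
$$
\int_{s_1}^{s_2}\theta_k(s)\,ds=w_k(y)-w_k(z)\leq|y-z|=r(s_1)-r(s_2)-d.
$$
As $k\to\infty$, the left-hand side increases to $r(s_1)-r(s_2)$ by~\eqref{width}. Hence $d=0$.

Thus all the points $x_s$, $s\in S$, coincide with a single point $x_0$. By Fubini's theorem,
for a.e.\ $x\in\R^N$,
$$
u(x)=\int_S\chi_{\{u>s\}}(x)\,ds=\int_S\chi_{B_{r(s)}(0)}(x-x_0)\,ds=u^*(x-x_0),
$$
and the theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, D.~Pallara},
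Functions of bounded variation and free discontinuity problems,
Oxford University Press, 2000.

\bibitem{bae}
{\sc A.~Baernstein II},
Symmetrization in analysis,
Cambridge University Press, 2019.

\bibitem{BCG}
{\sc G.~Bianchi, A.~Cianchi, P.~Gronchi},
Anisotropic symmetrization, convex bodies, and isoperimetric inequalities,
arXiv:2411.01290.

\bibitem{bzim}
{\sc J.E.~Brothers, W.P.~Ziemer},
Minimal rearrangements of Sobolev functions,
{\em J.\ Reine Angew.\ Math.} {\bf 384} (1988), 153--179.

\bibitem{BF}
{\sc A.~Burchard, A.~Ferone},
On the extremals of the P\'olya-Szeg\H{o} inequality,
{\em Indiana Univ.\ Math.\ J.} {\bf 64} (2015); arXiv:1407.6567.

\bibitem{campad}
{\sc I.~Campa, M.~Degiovanni},
Subdifferential calculus and nonsmooth critical point theory,
{\em SIAM J.\ Optim.} {\bf 10} (2000), 1020--1048.

\bibitem{masmur}
{\sc G.~Dal Maso, F.~Murat},
Almost everywhere convergence of gradients of solutions to nonlinear elliptic systems,
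{\em Nonlinear Anal.} {\bf 31} (1998), 405--412.

\bibitem{FV}
{\sc A.~Ferone, R.~Volpicelli},
Minimal rearrangements of Sobolev functions: a new proof,
{\em Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire} {\bf 20} (2003), 333--339.

\bibitem{FV1}
{\sc A.~Ferone, R.~Volpicelli},
Convex rearrangement: equality cases in the P\'olya-Szeg\"o inequality,
{\em Calc.\ Var.\ Partial Differential Equations} {\bf 21} (2004), 259--272.

\bibitem{haj}
{\sc H.~Hajaiej},
Generalized Polya-Szeg\"o inequality,
arXiv:1007.0176.

\bibitem{HK}
{\sc H.~Hajaiej, S.~Kr\"omer},
A weak-strong convergence property and symmetry of minimizers of constrained variational
problems in $\R^N$,
arXiv:1008.1939.

\bibitem{HSq}
{\sc H.~Hajaiej, M.~Squassina},
Generalized Polya-Szeg\"o inequality and applications to some quasi-linear elliptic problems,
arXiv:0903.3975.

\bibitem{LL}
{\sc E.H.~Lieb, M.~Loss},
Analysis, second edition,
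American Mathematical Society, 2001.

\bibitem{lopes}
{\sc O.~Lopes},
Radial symmetry of minimizers for some translation and rotation invariant functionals,
{\em J.\ Differential Equations} {\bf 124} (1996), 378--388.

\bibitem{maggi}
{\sc F.~Maggi},
Sets of finite perimeter and geometric variational problems,
Cambridge University Press, 2012.

\bibitem{maris}
{\sc M.~Mari\c s},
On the symmetry of minimizers,
{\em Arch.\ Ration.\ Mech.\ Anal.} {\bf 192} (2009), 311--330.

\bibitem{sq}
{\sc M.~Squassina},
On the symmetry of minimizers in constrained quasi-linear problems,
{\em Adv.\ Calc.\ Var.} {\bf 4} (2011); arXiv:1003.1389.
See also the version with H.~Hajaiej, arXiv:1004.3384.

\bibitem{talenti}
{\sc G.~Talenti},
Best constant in Sobolev inequality,
{\em Ann.\ Mat.\ Pura Appl.} {\bf 110} (1976), 353--372.

\bibitem{visi}
{\sc A.~Visintin},
Strong convergence results related to strict convexity,
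{\em Comm.\ Partial Differential Equations} {\bf 9} (1984), 439--466.

\end{thebibliography}

\end{document}
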